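\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introprop}[introthm]{Proposition}

\renewcommand{\H}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
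\newcommand{\Gm}{\mathbb G_m}
\newcommand{\DD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\sExt}{\mathcal E xt}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Depth and vanishing for Du Bois complexes]{Depth and vanishing for the Du Bois complexes of arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a vanishing theorem for the cohomology sheaves of the $k$-th Du Bois complex of any complex variety, in terms of the depths of its sheaves of $h$-differentials of degree at most $k$. It contains the theorems of Popa--Shen--Vo and Kov\'acs, which assume pre-$(k-1)$-Du Bois singularities. We also prove a converse: lower bounds on these depths force the vanishing of a given cohomology sheaf only if they imply our bounds.
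\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex variety, by which we mean a reduced separated scheme of finite type over $\CC$, and let $\DB_X^p$ be its $p$-th Du Bois complex. We write
\[\Omega^p_{X,h}:=\H^0\DB_X^p \qquad\text{and}\qquad T^p_X:=\tau_{>0}\DB_X^p.\]
The first object is the sheaf of $h$-differentials \cite{HJ}, and the second collects the higher cohomologies. In the language of \cite{SVV}, $X$ is \emph{pre-$k$-Du Bois} if $T_X^p=0$ for all $p\le k$. In this paper we determine exactly which lower bounds on the depths of $\Omega^0_{X,h},\dots,\Omega^k_{X,h}$ guarantee that $\H^i\DB_X^k=0$.

\subsection*{Vanishing in terms of depth}
The main vanishing theorem of Popa, Shen and Vo \cite[Theorem A]{PSV} concerns isolated pre-$(k-1)$-Du Bois singularities, for which it gives
\[\H^i\DB_X^k=0\quad\text{for}\quad 0<i<\depth\Omega^k_{X,h}-1.\]
The case $k=0$ goes back to Steenbrink \cite{St}. Confirming a conjecture in \cite{PSV}, Kov\'acs \cite[Corollary 1.3]{Kov} extended the theorem to all pre-$(k-1)$-Du Bois varieties, with the upper bound lowered by the dimension of the support of $T_X^k$. On a given variety, these results address a single complex, namely the first one with higher cohomology. Our first theorem applies to all of them. We denote by $\depth_Z$ the depth along a closed subset $Z$; see Section \ref{scn:depth}.

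\begin{introthm}\label{thm:vanishing}
Let $X$ be a variety, let $k\ge0$ and $i\ge1$, and let $Z\subseteq X$ be a closed subset containing the support of $T_X^k$. Assume that $\depth_Z\Omega^k_{X,h}\ge i+2$, and that the inequality
\[\depth_Z\Omega^p_{X,h}\ge i+k+1-p\]
holds in at least one of the following two ranges:
\begin{enumerate}
\item[(a)] for all $0\le p<\min\{i,k\}$;
\item[(b)] for all $0\le p<k$ such that $T_X^p\neq0$.
\end{enumerate}
Then $\H^j\DB_X^k=0$ for $0<j\le i$.
\end{introthm}

Case (a) shows that few sheaves matter when $i$ is small. For instance, if $X$ is normal and Cohen--Macaulay and $Z$ has codimension at least $k+2$, then $\depth_Z\Omega^k_{X,h}\ge3$ suffices for $\H^1\DB_X^k=0$. Case (b) gives a statement of the same shape as that in \cite{PSV}.

\begin{introcor}\label{cor:vanishing}
Let $X$ be a variety such that $T_X^k$ is supported in dimension at most $s$. Then
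\[\H^i\DB_X^k=0\quad\text{for}\quad 0<i<m_k-s-1,\]
where $m_k$ is the minimum of $\depth\Omega^k_{X,h}$ and of the numbers $\depth\Omega^p_{X,h}-(k-1-p)$, for those $p<k$ with $T_X^p\ne0$.
\end{introcor}

For pre-$(k-1)$-Du Bois singularities there are no such $p$, and we recover the theorems of Popa--Shen--Vo and Kov\'acs.

\subsection*{Optimality}
One might hope that the conditions in degrees $p<k$ are superfluous, or at least that a very large depth in one degree can make up for a small depth in another. Both hopes fail, for every $i,k\ge1$.

\begin{introthm}\label{thm:optimal}
Fix $k\ge0$, $i\ge1$, and integers $\delta_0,\dots,\delta_k$. The following are equivalent:
\begin{enumerate}
\item $\H^i\DB_X^k=0$ whenever $X$ is a variety, $Z$ is a closed subset containing the support of $T_X^k$, and $\depth_Z\Omega^p_{X,h}\ge\delta_p$ for all $p\le k$.
\item The same holds whenever $Z$ is a single point and $X\smallsetminus Z$ is pre-$a$-Du Bois for all $a$.
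\item $\delta_k\ge i+2$, and $\delta_p\ge i+k+1-p$ for all $0\le p<\min\{i,k\}$.
\end{enumerate}
\end{introthm}

In particular, $\H^1\DB^1_X$ can be nonzero and supported at one point, at which $\Omega^1_{X,h}$ has arbitrarily large depth. The varieties that we construct for Theorem \ref{thm:optimal} are reducible. A simpler construction shows that the Du Bois hypothesis in \cite[Theorem A]{PSV} cannot be omitted even for normal isolated singularities.

\begin{introprop}\label{prop:isolated}
For each $k\ge2$ there is a normal variety $X$ of dimension $2k+2$, with one singular point, such that $\depth\Omega^k_{X,h}\ge k+1$ and $\H^1\DB_X^k\neq0$.
\end{introprop}

We do not know whether an isolated counterexample exists for $k=1$, nor whether the inequalities in Theorem \ref{thm:optimal}(3) all remain necessary if only isolated singularities are allowed.

\subsection*{Injectivity and comparison of depths}
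As in \cite{PSV}, vanishing comes from an injectivity theorem. Statements of this type originate with Kov\'acs--Schwede \cite{KS} for $k=0$, and with Musta\c t\u a--Popa \cite{MP1,MP2} for local complete intersections. When $X$ is pre-$(k-1)$-Du Bois, the maps below are injective by \cite[Theorem D]{PSV} for isolated singularities, and by \cite[Theorem 1.1]{Kov} in general. Chen--Dirks--Olano \cite{CDO} gave another proof, along with several variants. We need a version that keeps track of the lower complexes one degree at a time.

\begin{introthm}\label{thm:injectivity}
Let $X$ be any variety. For all $j$ and $k$, the natural map
\[\sExt^j_{\O_X}(\DB_X^k,\omega_X^\bullet)\longrightarrow\sExt^j_{\O_X}(\Omega^k_{X,h},\omega_X^\bullet)\]
is injective away from the supports of the sheaves $\sExt_{\O_X}^{j+p+1-k}(T_X^p,\omega_X^\bullet)$ with $p<k$.
\end{introthm}

The Hodge-theoretic input is the one used in \cite{MP1,CDO}, namely duality and the strictness of the Hodge filtration on local cohomology. We combine it with a truncation argument. One consequence is a higher analogue of the inequality $\depth\DB_X^0\ge\depth\O_X$ that follows from \cite{KS}.

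\begin{introcor}\label{cor:depth}
For every variety $X$, every point $x\in X$, and every $k\ge0$, we have
\[\min_{p\le k}\,\{\depth_x\Omega^p_{X,h}+p\}=\min_{p\le k}\,\{\depth_x\DB_X^p+p,\ \depth_xT_X^p+p+1\}.\]
\end{introcor}

Case (a) of Theorem \ref{thm:vanishing} combines this with a local form of a theorem of Burke \cite{Bu}.

\section{Preliminaries}

\subsection{Du Bois complexes of pairs}
For a closed subvariety $S\subseteq X$, the complex $\DB^a_{X,S}$ is defined by the exact triangle
\[\DB^a_{X,S}\to\DB_X^a\to\DB_S^a\xto{+1}.\]
We use the following standard facts; see \cite{DB}, \cite[Chapter V]{GNPP}.

\noindent$\bullet$ If $f\colon X'\to X$ is proper, and an isomorphism over $X\smallsetminus S$, then $\DB^a_{X,S}\simeq\bR f_*\DB^a_{X',f^{-1}(S)}$.

\noindent$\bullet$ If $X$ is smooth and $S$ is a simple normal crossing (snc) divisor, then $\DB^a_{X,S}$ is the vector bundle $\Omega^a_{X,S}:=\Omega^a_X(\log S)(-S)$.

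\noindent$\bullet$ If $X$ is affine and $H$ is a general hyperplane section, there are exact triangles (see also \cite[Section 3]{SVV})
\begin{equation}\label{eq:hyperplane}
\DB_H^{a-1}\to\DB_X^a\otimes^{\mathbf L}\O_H\to\DB_H^a\xto{+1}.
\end{equation}

Suppose that $X$ is affine, and that $S\to S'$ is a finite morphism to an affine variety. Then
\[X\sqcup_SS':=\Spec\big(\O(X)\times_{\O(S)}\O(S')\big)\]
is a variety containing $S'$ as a closed subvariety. The map from $X$ is finite, and identifies $X\smallsetminus S$ with the complement of $S'$; see \cite{Fe}. This allows us to turn examples of pairs into examples of varieties.

\begin{lemma}\label{lem:pairs}
Let $X_0$ be an affine variety, $S\subseteq X_0$ a closed subvariety, $x\in S$ a closed point, and $N$ an integer. There is a variety $X\supseteq X_0$ such that for all $a$ we have $\H^j\DB_X^a\simeq\H^j\DB^a_{X_0,S}$ for $j>0$, and
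\[\depth_x\Omega^a_{X,h}\ge\min\{N,\ \depth_x\H^0\DB^a_{X_0,S}\}.\]
\end{lemma}

\begin{proof}
Choose a closed embedding $S\subseteq\Aff^e$ with $e\ge N$, and set $X=X_0\sqcup_S\Aff^e$. We get an exact triangle $\DB^a_{X_0,S}\to\DB_X^a\to\Omega^a_{\Aff^e}\xto{+1}$. The map $\Omega^a_{X,h}\to\Omega^a_{\Aff^e}$ is onto, since this is already true for K\"ahler differentials. Both assertions follow.
\end{proof}

\subsection{Depth}\label{scn:depth}
We write $\DD=\bR\H om(-,\omega^\bullet)$ for Grothendieck duality. Let $K\in D^b_{\rm coh}(X)$, and let $x\in X$ be a point, not necessarily closed, whose closure has dimension $\delta(x)$. The local cohomology $H^q_x(K):=H^q_{\mathfrak m_x}(K_x)$ is Matlis dual to $\H^{-q-\delta(x)}(\DD K)_x$. We set
\[\depth_xK=\inf\{q\mid H^q_x(K)\ne0\},\qquad\depth_ZK=\inf_{x\in Z}\depth_xK,\]
where $x$ runs over all points of $Z$ and $\inf\emptyset=+\infty$. As in \cite{PSV}, $\depth K$ is the infimum of $\depth_xK$ over the closed points of $X$. The description by duality gives
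\begin{equation}\label{eq:depthZ}
\depth_ZK\ge\depth K-\dim Z.
\end{equation}
If $\H^jK$ is the lowest nonzero cohomology of $K$, then $\depth_xK=j$ at each generic point $x$ of its support.

\subsection{Hodge modules}\label{scn:MHM}
Let $\iota\colon X\hookrightarrow V$ be a closed embedding in a smooth connected variety. We denote by $(M,F)$ a bounded complex of filtered right $\cD_V$-modules underlying the dual of $\iota_*\QQ_X^H$ in the derived category of mixed Hodge modules. It has the following properties.
\begin{enumerate}
\item[(M1)] $\gr^F_p\DR(M)\simeq\DD(\DB_X^p[-p])$ for all $p$; in particular it is acyclic for $p<0$. This combines \cite[Theorem 4.2]{Sa3} with the compatibility of $\gr^F\DR$ and duality \cite[Section 2.4]{Sa1}.
\item[(M2)] The maps $\H^jF_pM\to\H^jM$ are injective, by strictness.
\item[(M3)] Forgetting the filtration, $M\simeq\bR\underline\Gamma_X\omega_V^\bullet$, since duality exchanges $\iota^*$ and $\iota^!$; see \cite{Sa2,MP1}.
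\end{enumerate}
We also use that $\QQ_X^H$ has weights $\le0$, and that every morphism from a complex of weights $\le0$ to one of weights $\ge1$ is zero \cite[Section 4.5]{Sa2}.

\section{The injectivity theorem}

\subsection{A filtration on the dual of $F_kM$}
We keep the notation of Section \ref{scn:MHM}. For $\ell\ge0$ and $K\in D^b_{\rm coh}(V)$, put
\[\Psi_\ell(K):=\DD\big(\DD K\otimes_{\O_V}F_\ell\cD_V\big),\]
where the tensor product is an $\O_V$-module by right multiplication on $F_\ell\cD_V$. The order filtration exhibits $\Psi_\ell(K)$ as an iterated extension of the objects $K\otimes S^b\Omega_V^1$ with $0\le b\le\ell$. Hence $\Psi_0$ is the identity, each $\Psi_\ell$ commutes with truncations, and $H^q_x(K)=0$ implies $H^q_x(\Psi_\ell K)=0$.

\begin{lemma}\label{lem:tower}
For each $k\ge0$ there are morphisms
\[0=G^{k+1}\to G^k\to\cdots\to G^0=\DD(F_kM)\]
in $D^b_{\rm coh}(V)$ such that the cone of $G^{p+1}\to G^p$ is $\Psi_{k-p}(\DB_X^p)[-p]$.
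\end{lemma}

\begin{proof}
The resolution of $M$ by induced $\cD_V$-modules \cite[Lemme 2.1.6]{Sa1} gives an $\O_V$-linear quasi-isomorphism $G_k\to F_kM$, where for $p\le k$ we set
\[G_p:=\sum_{q\le p}F_q\DR(M)\otimes_{\O_V}F_{k-q}\cD_V\ \subseteq\ \DR(M)\otimes_{\O_V}\cD_V.\]
In local coordinates, the differential is the sum of that of $\DR(M)$ and of terms which lower $q$ by one and raise the order of the operator by one. Therefore each $G_p$ is a subcomplex. Since the order filtration splits locally, we get
\[G_p/G_{p-1}\simeq\gr_p^F\DR(M)\otimes_{\O_V}F_{k-p}\cD_V.\]
We have $G_p=0$ for $p\ll0$, so $G_{-1}$ is acyclic by (M1). The objects $G^p:=\DD(G_k/G_{p-1})$ have the required properties, again by (M1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:injectivity}}
By local duality, the theorem amounts to the following statement.

\begin{proposition}\label{prop:surj}
Let $x\in X$ be a point such that $H_x^{q+k-1-p}(T_X^p)=0$ for all $p<k$. Then $H^q_x(\DB_X^k)\to H^q_x(T_X^k)$ is zero. Equivalently, $H^q_x(\Omega^k_{X,h})\to H^q_x(\DB_X^k)$ is surjective.
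\end{proposition}

\begin{proof}
We may assume that $X$ is embedded in $V$ as above. By descending induction on $p$, we construct objects $C^p$ with cohomology in degrees $>p$, morphisms $C^{p+1}\to C^p$ with cone $\Psi_{k-p}(T_X^p)[-p]$, and compatible morphisms $u_p\colon G^p\to C^p$. (This is a truncation for Beilinson's t-structure on filtered complexes.)

We take $u_k$ to be the natural map $\DB_X^k[-k]\to T_X^k[-k]$. Given $u_{p+1}$, form the homotopy pushout $\widetilde C$ of $G^p\leftarrow G^{p+1}\to C^{p+1}$. It sits in an exact triangle
\[C^{p+1}\to\widetilde C\to\Psi_{k-p}(\DB_X^p)[-p]\xto{+1}.\]
As $C^{p+1}$ lives in degrees $>p+1$, the second map is an isomorphism on cohomology in degrees $\le p$. By the octahedral axiom, $C^p:=\tau_{>p}\widetilde C$ is as required.

The object $C^0$ is supported on $X$ and lives in positive degrees. Thus (M3) gives
\[\Hom_{D(\O_V)}(\DD C^0,M)\simeq\Hom_{D(\O_V)}(\DD C^0,\omega_V^\bullet)\simeq\HH^0(V,C^0)=0.\]
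In particular, the composition of $\DD u_0\colon\DD C^0\to F_kM$ with $F_kM\to M$ vanishes. By (M2), $\DD u_0$ is zero on cohomology sheaves, so $u_0$ is zero on local cohomology at $x$. It follows that the composition
\[H^q_x(\DB_X^k)\to H^q_x(T_X^k)\to H_x^{q+k}(C^0),\]
which factors through $H_x^{q+k}(u_0)$, is zero. By hypothesis, $H_x^{q+k-1}$ of the cone of each $C^{p+1}\to C^p$ vanishes. Hence the second map is injective, and the first is zero.
\end{proof}

\section{Applications to depth and vanishing}

\subsection{Comparison of depths}\label{scn:comparison}
Fix a point $x\in X$, and write
\[d_p=\depth_x\Omega^p_{X,h},\qquad t_p=\depth_xT_X^p+1,\qquad\theta_k=\min_{p<k}\,\{t_p+p\},\]
with $\theta_0=+\infty$. Proposition \ref{prop:surj} applies whenever $q+k<\theta_k$. For such $q$, the module $H^q_x(\DB_X^k)$ is a quotient of $H^q_x(\Omega^k_{X,h})$, and $H^q_x(T_X^k)$ is a submodule of $H^{q+1}_x(\Omega^k_{X,h})$. For every $k\ge0$ we obtain
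\begin{align}
\depth_x\DB_X^k+k&\ge\min\{d_k+k,\ \theta_k\},\label{eq:ineq1}\\
t_k+k&\ge\min\{d_k+k,\ \theta_k+1\}.\label{eq:ineq2}
\end{align}

\begin{proof}[Proof of Corollary \ref{cor:depth}]
Let $\mu$ be the left hand side. Induction and \eqref{eq:ineq2} give $t_p+p\ge\mu$ for all $p\le k$, and then \eqref{eq:ineq1} gives $\depth_x\DB_X^p+p\ge\mu$. Conversely, the triangle $\Omega^p_{X,h}\to\DB_X^p\to T_X^p\xto{+1}$ shows that $d_p\ge\min\{\depth_x\DB_X^p,t_p\}$.
\end{proof}

\subsection{A consequence of Hodge symmetry}
At closed points, the next statement is Burke's \cite[Theorem B]{Bu}, whose proof relies on weight arguments of Park--Popa \cite{PP}. We follow the same idea, and include the details because we need arbitrary points of possibly reducible varieties.

\begin{proposition}\label{prop:burke}
Let $x\in X$ be a point, $i\ge1$ and $k\ge0$. If $\depth_x\DB_X^p+p>i+k$ for all $p<i$, then $\depth_x\DB_X^k>i$.
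\end{proposition}

\begin{proof}
We may assume that $X$ is affine, and we argue by induction on $\delta(x)$.

Suppose first that $x$ is closed. Lemma \ref{lem:tower} gives $\depth_x\DD(F_{i-1}M)>i+k$. After shrinking around $x$, we therefore have
\begin{equation}\label{eq:Fzero}
F_{i-1}\H^{-j}M=0\quad\text{for all }j\le i+k.
\end{equation}
We claim that for these $j$ the weights of $\H^{-j}M$ are $>-j$. If not, its dual $\H^j\QQ_X^H$, which has weights $\le j$, has a simple quotient $S$ of weight $j$. The map $\tau_{\le j}\QQ_X^H\to S[-j]$ extends to $\QQ_X^H$, because $\Hom(\tau_{>j}\QQ_X^H,S[1-j])=0$ for weight reasons. By adjunction the extension factors through $\QQ_\Sigma^H$, where $\Sigma$ is the support of $S$. Thus $S$ is a quotient of $\H^j\QQ^H_\Sigma$. This forces $j=\dim\Sigma$, and $S\simeq\QQ^H_\Sigma[j]$ on the smooth locus of $\Sigma$. The dual of $S$ is then a submodule of $\H^{-j}M$ with $F_0\ne0$, contradicting \eqref{eq:Fzero}.

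Now let $M'=\gr^W_w\H^{-j}M$ be nonzero, with $j\le i+k$. The claim gives $-k-w\le i-1$. A polarization identifies the dual of $M'$ with $M'(w)$, so by \eqref{eq:Fzero} we have
\[\DD\big(\gr^F_k\DR(M')\big)\simeq\gr^F_{-k-w}\DR(M')=0.\]
Hence $\gr_k^F\DR(M)\simeq\gr_k^F\DR(\tau_{<-i-k}M)$, which lives in degrees $<-i-k$. By (M1), this gives $\depth_x\DB_X^k>i$.

Suppose next that $\delta(x)>0$. Let $H$ be a general hyperplane section, and $y$ a generic point of $H\cap\overline{\{x\}}$. For $K=\DB_X^p$ we have $\H^{j+1}\DD(K\otimes^{\mathbf L}\O_H)\simeq(\H^j\DD K)|_H$, and the support of $\H^j\DD K$ contains $y$ if and only if it contains $x$. Therefore $\depth_y(K\otimes^{\mathbf L}\O_H)=\depth_xK$. By \eqref{eq:hyperplane} and induction on $p$, the hypothesis holds for $H$ at $y$. It then also holds with $k-1$ in place of $k$. Since $\delta(y)<\delta(x)$, both $\DB_H^{k-1}$ and $\DB_H^k$ have depth $>i$ at $y$, and we conclude by \eqref{eq:hyperplane}.
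\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}
Since $T_X^k$ is supported on $Z$, the last observation in Section \ref{scn:depth} reduces us to proving that $\depth_xT_X^k\ge i+1$ for all $x\in Z$. In the notation of Section \ref{scn:comparison}, we need $t_k\ge i+2$.

Assume (b). Then $t_p+p\ge i+k+1$ for all $p<k$. Indeed, this is trivial when $T_X^p=0$, and otherwise it follows from \eqref{eq:ineq2} by induction on $p$. So $\theta_k\ge i+k+1$, and as $d_k\ge i+2$, inequality \eqref{eq:ineq2} gives $t_k\ge i+2$.

Assume (a). If $i\ge k$, then (b) holds as well. If $i<k$, Corollary \ref{cor:depth} gives $\depth_x\DB_X^p+p\ge i+k+1$ for all $p<i$. Hence $\depth_x\DB_X^k\ge i+1$ by Proposition \ref{prop:burke}, and
\[\depth_xT_X^k\ge\min\{\depth_x\DB_X^k,\ d_k-1\}\ge i+1.\]
This proves the theorem. Corollary \ref{cor:vanishing} follows from case (b) and \eqref{eq:depthZ}. \qed

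\section{Examples of non-vanishing}

In this chapter, \emph{weight} refers to the scaling action of $\Gm$ on a vector bundle or a cone. If $\V=\Spec_B\big(\bigoplus_wS^w\G\big)$ is a vector bundle over a smooth variety $B$, the weight $w$ part of $\Omega^a_\V$ is a bundle on $B$, filtered with quotients
\begin{equation}\label{eq:weights}
\Omega_B^{a-b}\otimes{\textstyle\bigwedge^b}\G\otimes S^{w-b}\G.
\end{equation}
The same holds for logarithmic forms along a divisor pulled back from $B$. We often omit pullbacks from the notation.

Two of the constructions perturb an equation in the total space of a negative bundle, a device used by Koll\'ar to build singularities with prescribed exceptional set; see \cite{Kol}. They exploit the fact that on a singular scheme the Hodge filtration defined by differential forms can be smaller than Deligne's; cf.\ \cite{Bh}.

\subsection{Proof of Proposition \ref{prop:isolated}}
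Put $d=k+2$, and let $Y=\{f=0\}\subset\PP=\PP^{k+1}$ be a hypersurface of degree $d$ whose only singularity is an ordinary double point $y$. This singularity is rational since $k\ge2$, so $\DB_Y^k\simeq\omega_Y\simeq\O_Y$. The image of $\Omega_Y^k\to\omega_Y$ is given by the Jacobian ideal, so it is $\mathfrak m_y\omega_Y$. Note that
\begin{equation}\label{eq:node}
H^j(Y,\mathfrak m_y\omega_Y)=0\quad\text{for }0\le j<k.
\end{equation}

Fix $\mu>(k+1)d$, and forms $\phi_1,\dots,\phi_d$ of degree $d+\mu$ without common zeros on $\PP$. In the total space $\V$ of $\O_\PP(-\mu)^{\oplus d}$, with fiber coordinates $z_\nu$, consider
\[\widetilde X=\big\{f+\textstyle\sum z_\nu\phi_\nu=0\big\}.\]
It is an affine space bundle over $\PP$, hence smooth of dimension $2k+2$. It meets the zero section in $Y$, which has codimension $k+2$ in $\widetilde X$. The morphism $\pi\colon\widetilde X\to X:=\Spec H^0(\widetilde X,\O)$ is proper, contracts $Y$ to a point $x$, and is an isomorphism elsewhere.

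The conormal sequence gives a resolution of $\Omega^k_{\widetilde X}$ with the term $\Omega_\V^{k-b}(-bd)|_{\widetilde X}$ in degree $-b$, for $0\le b\le k$. Pulling back to the zero section maps it onto the Koszul complex of $df$, with terms $\Omega_\PP^{k-b}(-bd)|_Y$. In degree $-b$, the kernel is the quotient of the positive weight part of $\Omega_\V^{k-b}(-bd)$ by that of $\Omega_\V^{k-b}(-(b+1)d)$. It has no higher cohomology, by \eqref{eq:weights} and Bott vanishing. The Koszul complex maps in turn onto $\mathfrak m_y\omega_Y$, with a kernel which lives in degrees $\le0$ and is exact away from $y$. Therefore
\[H^j(\widetilde X,\Omega^k_{\widetilde X})\simeq H^j(Y,\mathfrak m_y\omega_Y)\quad\text{for }j>0.\]

Now consider the exact triangle $\DB_X^k\to\bR\pi_*\Omega^k_{\widetilde X}\to\bR\Gamma(Y,\omega_Y)\xto{+1}$. On $\H^0$, the second map factors through $H^0(Y,\mathfrak m_y\omega_Y)=0$. Hence $\H^1\DB_X^k\ne0$ and $\Omega^k_{X,h}=\pi_*\Omega^k_{\widetilde X}$. The latter sheaf is reflexive because $\pi$ is small. For $0<j<k$, the codimension of $Y$ and \eqref{eq:node} give
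\[H_x^{j+1}(\Omega^k_{X,h})\simeq H^j(\widetilde X\smallsetminus Y,\Omega^k_{\widetilde X})\simeq H^j(\widetilde X,\Omega^k_{\widetilde X})=0.\]
So $\depth\Omega^k_{X,h}\ge k+1$. \qed

\subsection{The bound in degree $k$}

\begin{proposition}\label{prop:top}
Given $k\ge0$, $i\ge1$ and $N>i$, there is a variety $X$, with all $T_X^a$ supported at one closed point $x$, such that $\H^i\DB_X^k\ne0$ and
\[\depth_x\Omega^k_{X,h}\ge i+1,\qquad\depth_x\Omega^a_{X,h}\ge N\quad\text{for }a<k.\]
\end{proposition}

\begin{proof}
Choose $d\ge\max\{2i,k\}$ and $\mu>2d+2$. Put $t=d-i$ and $L=\O_{\PP^d}(k-d-1)$. Truncating the Koszul complex of $x_0^\mu,\dots,x_d^\mu$ gives an exact sequence of vector bundles
\[0\to L\to F_1\to\cdots\to F_t\to\G\to0,\qquad F_\nu=L(\nu\mu)^{\oplus\binom{d+1}{\nu}},\]
in which $\G$ is ample. By Bott's formula, for $j>0$ we have
\begin{equation}\label{eq:bott}
H^j(\Omega^a_{\PP^d}\otimes\G)\simeq H^{j+t}(\Omega^a_{\PP^d}\otimes L),
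\end{equation}
and for $a\le k$ this group is nonzero exactly when $(a,j)=(k,i)$.

Let $\G'=\G\oplus\O(\mu)^{\oplus N}$. For $w\ge2$ and every $a$, the bundle $\Omega^a_{\PP^d}\otimes\G'^{\otimes w}$ has no higher cohomology. To see this, take the $w$-th tensor power of the resolution of $\G'$ coming from that of $\G$. The summands with at least two factors $L$ sit in degrees $\le-2t\le-d$, and all the others are sums of ample line bundles.

Let $\V'=\Spec\bigoplus S^w\G'$, and let $\V''\subset\V'$ be the subbundle corresponding to the quotient $\O(\mu)^{\oplus N}$. Let $\pi\colon\V'\to X_0$ be the contraction of the zero section to a point $x$, and let $S=\pi(\V'')$. Then $\DB^a_{X_0,S}\simeq\bR\pi_*\K^a$, where $\K^a=\ker(\Omega^a_{\V'}\to\Omega^a_{\V''})$. This complex has depth at least $N$ at $x$, since the zero section has codimension at least $N$ in both bundles.

As $\V''$ is a retract of $\V'$, the cohomology of $\K^a$ is a direct summand of that of $\Omega^a_{\V'}$. By \eqref{eq:weights}, there is no higher cohomology in weights $\ge2$. The weight $0$ part of $\K^a$ is zero. Its weight $1$ part is an extension of $\Omega^{a-1}_{\PP^d}\otimes\G$ by $\Omega^a_{\PP^d}\otimes\G$, which the exterior derivative splits $\CC$-linearly. By \eqref{eq:bott}, $\DB^a_{X_0,S}$ is therefore a sheaf for $a<k$, while for $a=k$ it has exactly one higher cohomology, in degree $i$. It follows that $\H^0\DB^a_{X_0,S}$ has depth at least $N$ at $x$ for $a<k$, and at least $i+1$ for $a=k$. Lemma \ref{lem:pairs} finishes the proof.
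\end{proof}

\subsection{The bounds in lower degrees}

\begin{proposition}\label{prop:lower}
Given $0\le p<\min\{i,k\}$ and $N>i+k$, there is a variety $X$, with all $T_X^a$ supported at one closed point $x$, such that $\H^i\DB_X^k\ne0$ and
\[\depth_x\Omega^p_{X,h}\ge i+k-p,\qquad\depth_x\Omega^a_{X,h}\ge N\quad\text{for }a\le k,\ a\ne p.\]
\end{proposition}

We start from a cone $C$ whose Du Bois complexes, relative to a boundary, have prescribed local cohomology. To it we attach a smooth affine variety of large dimension, which leaves this local cohomology unchanged in low degrees. The attachment is modeled on a formal neighborhood whose Hodge cohomology in low degrees is concentrated on $p$-forms. The latter is suggested by the results of \cite{Og,BBLSZ} on the cohomology of thickenings; we prove directly what is needed.

\medskip
\noindent{\bf Step 1. The base.}
Put $m=(k-p)+(i-1-p)\ge1$. Let $B_0\subset\PP^{m+1}$ be a smooth hypersurface of degree $m+2$ which misses the origin of $\Aff^{m+1}$ and meets the hyperplane at infinity transversely, in $\partial_0$. Let $H\subset\PP^p$ be a hyperplane (empty if $p=0$), and set
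\[B=B_0\times\PP^p,\qquad\partial=\partial_0\times\PP^p+B_0\times H.\]
The group $H^j(\Omega^b_{\PP^p,H})$ is $\CC$ for $b=j=p$, and zero otherwise. All primitive Hodge numbers of $H^m(B_0)$ are nonzero, by Griffiths' description via the Jacobian ring, and primitive classes restrict to zero on $\partial_0$. Hence
\begin{equation}\label{eq:nonzero}
H^{i-1}(B,\Omega^k_{B,\partial})\simeq H^{i-1-p}(B_0,\Omega^{k-p}_{B_0,\partial_0})\ne0.
\end{equation}

\medskip
\noindent{\bf Step 2. A formal neighborhood.}
Fix $R>N+k+1$, put $r=(m+1)(R+1)$, and let $h$ be the hyperplane class of $\PP^R$. Let $Q_0$ be the projective completion of the vector bundle $\O_{\PP^R}(1)^{\oplus r}$, with divisor at infinity $D_0$. The Euler inclusion $\O\subset\O(1)^{\oplus(R+1)}$, taken $m+1$ times, gives embeddings
\[Y_0:=B_0\times\PP^R\subset\PP^{m+1}\times\PP^R\subset Q_0.\]
Since $\Omega^1_{Q_0/\PP^R}(\log D_0)\simeq\O(-h-D_0)^{\oplus r}$, the normal bundle $\N$ of $Y_0$ in $Q_0$ sits in an exact sequence
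\begin{equation}\label{eq:conormal}
0\to\N^\vee\to\O_{Y_0}(-h-\partial_0)^{\oplus r}\to\Omega^1_{B_0}(\log\partial_0)\to0.
\end{equation}
In particular $\N$ is ample. Its rank is $r-m>k$.

Set $Q=Q_0\times\PP^p$, with the divisor $D_Q=D_0\times\PP^p+Q_0\times H$, and $Y=Y_0\times\PP^p=B\times\PP^R$. Let $\beta\colon P\to Q$ be the blow-up along $Y$, with exceptional divisor $E$, and let $D=\beta^*D_Q$. Then $E+D$ is snc, and $D|_E$ is the pullback of $\partial$.

For a smooth variety $T$ over $\PP^R$ with an snc divisor $\Delta$, the Euler sequence $0\to\Omega^1_{\PP^R}\to\O(-h)^{\oplus(R+1)}\to\O\to0$ induces an extension
\[0\to\Omega_T^1(\log\Delta)\to\J_{T,\Delta}\to\O_T\to0.\]
We define
\[\F^a=\big({\textstyle\bigwedge^a}\J_{P,E+D}\big)(-D),\qquad\F_Q^a=\big({\textstyle\bigwedge^a}\J_{Q,D_Q}\big)(-D_Q),\]
and similarly $\F^a_{Q_0}$. For a vector bundle $\F$ on $P$, we write $\widehat H^j(\F)=\varprojlim_wH^j(\F|_{wE})$.

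\begin{lemma}\label{lem:formal}
Let $0\le a\le k$.
\begin{enumerate}
\item $H^j(E,\F^a(-wE)|_E)=0$ for $j<R$ and $w\gg0$.
\item Pullback gives isomorphisms $H^j(B,\Omega^a_{B,\partial})\simeq H^j(E,\F^a|_E)$ for all $j$.
\item $\widehat H^j(\F^a)=0$ for $j<R$ if $a\ne p$, and for $j<m+p$ if $a=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $\N$ is ample relative to $Y\to\PP^p$, whose fibers have dimension $m+R$. By Serre duality and relative Serre vanishing, every vector bundle $\G$ on $Y$ satisfies $H^j(Y,\G\otimes S^w\N^\vee)=0$ for $j<R$ and $w\gg0$. This is the desired vanishing for bundles on $E$ of the form $\beta^*\G\otimes\O_E(\nu E)$. Every vector bundle on $E$ has a right resolution by such bundles, and only finitely many terms of it matter.

(2) Locally, if $x_\nu$ are coordinates cutting out $Y$ and $s$ is an equation of $E$, then $\Omega_P^1(\log E)$ is generated by $\beta^*\Omega_Q^1$ and the forms $dx_\nu/s$. It follows that $\J_{P,E+D}|_E$ has a filtration with successive quotients
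\[\Omega_B^1(\log\partial),\qquad\O(-h)^{\oplus(R+1)},\qquad\N^\vee\otimes\O_E(E),\]
the first being a subbundle. Consider the induced filtration on $\F^a|_E$. A quotient involving the third bundle has zero derived pushforward to $Y$, since $a<\operatorname{rank}\N$. One involving the second but not the third has zero derived pushforward to $B$, since $a\le R$. Only the pullback of $\Omega^a_{B,\partial}$ remains.

(3) Filter $\F^a/\beta^*\F_Q^a$ by pole order along $E$. By the same local description, the quotients have the form $\beta^*\G\otimes\O_E(bE)$, with $\G$ a bundle on $Y$ and $1\le b\le a$. So $\bR\beta_*\F^a\simeq\F_Q^a$. By the theorem on formal functions, it suffices to prove the stated vanishing, for all $w\ge0$, for the groups
\[H^j(Y,S^w\N^\vee\otimes\F_Q^a)\simeq H^{j-p}(Y_0,S^w\N^\vee\otimes\F_{Q_0}^{a-p}).\]
The isomorphism is the K\"unneth formula, and it settles the case $a<p$.

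By \eqref{eq:conormal}, $S^w\N^\vee$ has a right Koszul resolution whose term in degree $b$, for $0\le b\le w$, is a sum of copies of
\[\Omega^b_{B_0}(\log\partial_0)\otimes\O_{Y_0}(-h-\partial_0)^{\otimes(w-b)}.\]
Moreover, $\J_{Q_0,D_0}$ is an extension of $\O(-h-D_0)^{\oplus r}$ by $\O(-h)^{\oplus(R+1)}$. After tensoring with $\F^{a-p}_{Q_0}$, the term in degree $b$ is thus filtered by bundles $\G\boxtimes\O_{\PP^R}(-\ell)$, with $\ell=(w-b)+(a-p)$. If $\ell>0$, these have no cohomology in degrees $<R$. This settles the case $a>p$. For $a=p$ and $j-p<R$, only the term $b=w$ contributes, and it gives
\[H^{j-p-w}(B_0,\Omega^w_{B_0,\partial_0})\simeq\gr_F^wH_c^{j-p}(B_0\smallsetminus\partial_0,\CC).\]
This vanishes for $j-p<m$, as $B_0\smallsetminus\partial_0$ is smooth and affine of dimension $m$.
\end{proof}

\medskip
\noindent{\bf Step 3. The variety to be attached.}
Fix $t\ge1$ such that Lemma \ref{lem:formal}(1) holds for all $a\le k$ and $w\ge t$. Fix an ample line bundle $L$ on $B$ such that $\Omega^b_{B,\partial}\otimes L^\ell$ has no higher cohomology, for all $b$ and all $\ell>0$. Put $n=\dim P=R+r+p$. Choose a very ample line bundle $A$ on $P$, positive enough that:
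\begin{itemize}
\item $A(tE)$ is very ample, and $A|_E\otimes L^{-1}$ is globally generated;
\item $H^1(P,A^\ell(-E))=0$ for $\ell>0$;
\item $H^j(P,\F^b(-wE)\otimes A^\ell)=0$ for $0<j<n$, $\ell\ne0$, $b\le k$ and $0\le w\le(k+1)t+1$.
\end{itemize}
Let $s$ be the canonical section of $\O(E)$, and let $\phi$ be a general section of $A(tE)$, with divisor $\Phi$. In the total space of $A^{-1}$, with tautological section $z$, let $\overline U$ be the zero scheme of the section $s^t-z\phi$ of $\O(tE)$.

Denote by $P^\times$ the complement of the zero section, and by $E^\times$ the preimage of $E$ in it. We keep writing $D$ and $\partial$ for their preimages. Set $U=\overline U\cap P^\times$. Then $W:=U\cap E^\times$ is scheme-theoretically the preimage of $E\cap\Phi$, and $U\smallsetminus W$ maps isomorphically onto $P\smallsetminus(E\cup\Phi)$. Hence $U$ is smooth, and $U+E^\times+D$ is snc on $P^\times$.

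The Picard group of $P\smallsetminus(E\cup D)$ is generated by $h$. This open set contains a copy of $\PP^R$, because $B_0$ misses the origin. So $A\sim\lambda h$ modulo components of $E+D$, with $\lambda>0$. The Atiyah class of $A$ in $H^1(\Omega^1_P(\log(E+D)))$ is therefore a nonzero multiple of the class of $\J_{P,E+D}$. This gives equivariant identifications
\begin{equation}\label{eq:atiyah}
\F^a|_{P^\times}\simeq\Omega^a_{P^\times}(\log(E^\times+D))(-D),
\end{equation}
compatible with the pullback of forms from $P$.

\begin{lemma}\label{lem:U}
For $a\le k$ and $0<j<R-k$ there are isomorphisms
\[H^j(U,\Omega^a_{U,W+D})\simeq\widehat H^j(\F^a(-E)),\]
compatible with the natural maps from $H^j(P,\F^a(-E))$ to both sides.
\end{lemma}

\begin{proof}
Let $\F=\F^b(-wE)$ with $b\le k$ and $0\le w\le kt+1$. For $\F$ and $\F(-tE)$, restriction from the total space of $A^{-1}$ to either $P^\times$ or the zero section is an isomorphism on $H^j$ for $0<j<n$, by the choice of $A$. Since $\overline U$ meets the zero section in $tE$, the five lemma gives
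\[H^j(U,\F)\xleftarrow{\ \sim\ }H^j(\overline U,\F)\xto{\ \sim\ }H^j(\F|_{tE})\quad\text{for }0<j<n-1.\]
The conormal bundle of $U$ in $P^\times$ is $\O(-tE)$. By \eqref{eq:atiyah}, $\Omega^a_{U,W+D}$ thus has a resolution with the term $\F^{a-b}(-(bt+1)E)|_U$ in degree $-b$, for $0\le b\le a$. By the choice of $t$, the terms with $b\ge1$ have no cohomology in degrees $0<j<R$. For $0<j<R-k$ we deduce that $H^j(U,\Omega^a_{U,W+D})\simeq H^j(\F^a(-E)|_{tE})$. This group equals $\widehat H^j(\F^a(-E))$, again by the choice of $t$.
\end{proof}

Let $X_1=U\cup\{x\}$ be the closure of $U$ in the affine cone over $(P,A)$, whose vertex is $x$. Let $S_1\subset X_1$ be the union of $x$, $W$ and $U\cap D$. Its complement $X_1^\circ\simeq P\smallsetminus(\Phi\cup E\cup D)$ is smooth and affine of dimension $n$, so the direct image of $\QQ^H_{X_1^\circ}[n]$ on $X_1$ is a single mixed Hodge module. The complex $\DD(\DB^a_{X_1,S_1}[n-a])$ is a graded piece of its de Rham complex, and hence lives in degrees $\le0$. Thus
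\begin{equation}\label{eq:cell}
\depth_x\DB^a_{X_1,S_1}\ge n-a>R+1\quad\text{for }a\le k.
\end{equation}

\medskip
\noindent{\bf Step 4. Gluing.}
Choose $e>R$ sections generating $A|_E\otimes L^{-1}$. Let $\V$ be the total space of $(L^{-1})^{\oplus e}$ over $B$, and let $C$ be the affine cone obtained by contracting its zero section. Write $C^\times$ for the complement of the vertex, and $\partial C$ for the subcone lying over $\partial$. The chosen sections define an equivariant morphism $g\colon E^\times\to C^\times$ over $B$. It extends to a finite morphism of cones, and so restricts to a finite morphism $W\cup\{x\}\to C$. Define
\[X_0=X_1\sqcup_{W\cup\{x\}}C,\]
and let $S\subset X_0$ be the union of $\partial C$ and the image of $U\cap D$. We still write $x$ for the common vertex. Since $S\cap C=\partial C$, the complex $K^a:=\DB^a_{X_0,S}$ sits in an exact triangle
\begin{equation}\label{eq:glue}
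\DB^a_{X_1,S_1}\to K^a\to\DB^a_{C,\partial C}\xto{+1},
\end{equation}
where finite pushforwards are omitted. Away from $x$ the outer terms are the sheaves $\Omega^a_{U,W+D}$ and $\Omega^a_{C^\times,\partial}$. So $K^a$ is a sheaf there, for every $a$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $a\le k$. The weight zero part of $\bR\Gamma(\V,\Omega^a_{\V,\partial})$ is $\bR\Gamma(B,\Omega^a_{B,\partial})$. The positive weight part is $\bR\Gamma(C,\DB^a_{C,\partial C})$, and it is concentrated in degree $0$ by the choice of $L$. Removing the zero section does not affect cohomology in degrees $j<R$. So the projection to weight zero
\[\epsilon^j\colon H^j(C^\times,\Omega^a_{C^\times,\partial})\to H^j(B,\Omega^a_{B,\partial})\]
is bijective for $0<j<R$, while $\epsilon^0$ is surjective with kernel $\HH^0(C,\DB^a_{C,\partial C})$. Together with \eqref{eq:cell} and \eqref{eq:glue}, this gives
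\begin{equation}\label{eq:local}
H_x^{j+1}(K^a)\simeq H_x^{j+1}(\DB^a_{C,\partial C})\simeq H^j(B,\Omega^a_{B,\partial})\quad\text{for }j<R.
\end{equation}

Next we compute, for $0\le j\le N$, the connecting map
\[\gamma^j\colon H^j(C^\times,\Omega^a_{C^\times,\partial})\to H^{j+1}(U,\Omega^a_{U,W+D})\]
of \eqref{eq:glue} on $X_0\smallsetminus\{x\}$. By functoriality, it is obtained by applying $g^*$, then the connecting map of
\[0\to\Omega^a_{P^\times,E^\times+D}\to\Omega^a_{P^\times,D}\to\Omega^a_{E^\times,D}\to0,\]
and then restriction to $U$. By \eqref{eq:atiyah}, this sequence maps to the pullback of
\[0\to\F^a(-E)\to\F^a\to\F^a|_E\to0,\]
isomorphically on the first term. The first two operations are equivariant, and $H^{j+1}(P^\times,\F^a(-E))$ is concentrated in weight zero by the choice of $A$. Hence $\gamma^j$ factors through $\epsilon^j$. Under the isomorphisms of Lemma \ref{lem:formal}(2) and Lemma \ref{lem:U}, we obtain $\gamma^j=\widehat\gamma^j\circ\epsilon^j$, where $\widehat\gamma^j$ is the connecting map in the exact sequence
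\[\widehat H^j(\F^a)\to H^j(E,\F^a|_E)\xto{\ \widehat\gamma^j\ }\widehat H^{j+1}(\F^a(-E))\to\widehat H^{j+1}(\F^a).\]

Put $c_a=N$ for $a\ne p$, and $c_p=m+p=i+k-1-p\ge1$. By Lemma \ref{lem:formal}(3), $\widehat\gamma^j$ is injective for $j<c_a$ and surjective for $j<c_a-1$. Therefore
\[H^j(X_0\smallsetminus\{x\},K^a)=0\quad\text{for }0<j<c_a.\]
Moreover, a section of $K^a$ on $X_0\smallsetminus\{x\}$ restricts on $C^\times$ to an element of $\ker\gamma^0=\ker\epsilon^0$. By \eqref{eq:local} its image in $H^1_x(K^a)$ is zero, so it extends to a section of $\H^0K^a$ on $X_0$. The extension is unique, since $H^0_x(K^a)=0$ by \eqref{eq:local}. Altogether,
\[\depth_x\H^0K^a\ge c_a+1.\]

In particular $H^i_x(\H^0K^k)=0$. On the other hand, $H_x^i(K^k)\ne0$ by \eqref{eq:local} and \eqref{eq:nonzero}. As $\tau_{>0}K^k$ is supported at $x$, it follows that $(\H^iK^k)_x=H^i_x(\tau_{>0}K^k)\ne0$. We conclude by applying Lemma \ref{lem:pairs} to $(X_0,S)$.
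\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}
Theorem \ref{thm:vanishing}(a) shows that (3) implies (1), and (2) is a special case of (1). Suppose that (3) fails, and choose $N$ larger than $i+k$ and than all the $\delta_a$. If $\delta_k\le i+1$, the variety in Proposition \ref{prop:top} violates (2). If $\delta_p\le i+k-p$ for some $p<\min\{i,k\}$, then the variety in Proposition \ref{prop:lower} does. \qed

\end{document}
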